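\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\RP}{\mathbb{R}\mathbf{P}}
\newcommand{\SM}{\mathbf{S}M}
\newcommand{\Kn}{\operatorname{Kn}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vel}{\operatorname{vel}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Holomorphic families of knots: short proofs}
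\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'eev and Rogov showed that a compact holomorphic family of knots in a conformal
$3$-manifold $M$ has a projective base of dimension at most two, and that a real
flow-like family consists of the geodesics of a round metric on $S^3$ or $\RP^3$.
We give short proofs of these theorems. The dimension bound holds because no knot of
the family meets three small balls at the vertices of a small equilateral triangle.
The classification is read off from a single map $M\to\PSL_2(\CC)$. We use no CR
geometry, geometric measure theory, classification of surfaces or geometrisation, and
we do not assume real analyticity. The proof also shows that $M$ is diffeomorphic to
$S^3$ or $\RP^3$ when the flow-like family is not real.

MSC classes: 53C28, 32L25.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Geometry of the space of knots}

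Let $M$ be a connected oriented smooth $3$-manifold, and let $\Kn(M)$ be the space of
oriented embedded circles in $M$. Tangent vectors to $\Kn(M)$ are normal vector fields
along knots. Integrating a volume form along the knots gives the symplectic form of
Marsden and Weinstein \cite{MW}. Given a conformal structure $[g]$, one can also turn a
normal field through a right angle. This is an almost complex structure on $\Kn(M)$,
which is formally integrable by a theorem of Brylinski \cite{Br}.

D\'eev and Rogov \cite{DR} began the study of the finite-dimensional complex
submanifolds of $\Kn(M)$, which they call \emph{holomorphic families of knots}. The
model is the quadric surface of oriented great circles in $S^3$, an instance of
Hitchin's complex structure on spaces of geodesics \cite{Hit1,Hit2}. The purpose of
this paper is to prove the three main theorems of \cite{DR} by simpler means.

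\subsection{Main results}

We write $\mathcal X=(X_\bullet,X,\pi,\ev)$ for a family of knots with base $X$. The
definitions are recalled in Section~\ref{sec:families}. The first theorem already has
a short proof in \cite{DR}, which we repeat because the other two rest on it.

\begin{mainthm}[Theorem \ref{thm:kaehler}]\label{main1}
The base $X$ of a holomorphic family of knots in $(M,[g])$ is K\"ahler. It is
projective if $X$ and $M$ are compact.
\end{mainthm}

\begin{mainthm}[Theorem \ref{thm:dim}]\label{main2}
If the base $X$ of a holomorphic family of knots is compact, then $\dim_\CC X\le2$.
\end{mainthm}

The proof in \cite{DR} works with real analytic families. It uses the CR geometry of
LeBrun \cite{LeB} and Lempert \cite{Lem}, Reiffen's analyticity theorem, and the
Federer--Fleming compactness theorem. We instead represent the K\"ahler class by
three forms with no common point of support, so that its cube is zero.

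A family is \emph{flow-like} if every unit tangent vector of $M$ is the velocity of
exactly one of its knots. It is \emph{real} if it contains the reverse of each of its
knots.

\begin{mainthm}[Theorems \ref{thm:flowlike} and \ref{thm:real},
Examples \ref{ex1}--\ref{ex3}]\label{main3}
Let $\mathcal X$ be a family of knots in $M$ whose base $X$ is compact of real
dimension $4$. Assume that
\begin{itemize}
\item[(i)] $\mathcal X$ is flow-like;
\item[(ii)] $\mathcal X$ is holomorphic for some conformal structure $[g]$ on $M$ and
some complex structure $I_X$ on $X$.
\end{itemize}
Then $(X,I_X)\simeq\CP^1\times\CP^1$, and $M$ is diffeomorphic to $S^3$ or $\RP^3$.
If in addition
\begin{itemize}
\item[(iii)] $\mathcal X$ is real,
\end{itemize}
then $[g]$ contains a round metric whose oriented geodesics are exactly the knots of
$\mathcal X$. None of the three conditions can be omitted.
\end{mainthm}

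This is slightly stronger than the statement in \cite{DR}, where (i) and (ii) give
only that $M$ is a cyclic quotient of $S^3$. The proof there passes through a real
blow-up of $M\times M$, the Enriques--Kodaira classification, Hirzebruch surfaces,
geometrisation, and a separate uniqueness theorem for the conformal class. We know of
no other proof.

Our argument runs as follows. The knots through a point $m\in M$ form a rational curve
$D_m\subset X$. Its normal bundle is the tangent bundle of the sphere of directions at
$m$, and its class is the K\"ahler class. This makes $X$ a quadric and $D_m$ the graph
of a M\"obius transformation $f(m)$. The map $m\mapsto f(m)p$, for a fixed
$p\in\CP^1$, is a circle bundle whose Euler number divides $2$, and this determines
$M$. For a real family, $f$ is a conformal covering of $\SO(3)$.

\begin{rmk}
Several ingredients are borrowed.
\begin{itemize}
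\item[1)] The Radon transform, the curves $D_m$, the velocity map and its
holomorphicity on $D_m$, and the equality $D_m^2=2$ are all in \cite{DR}. We prove the
last two facts by a first variation formula. In the real case \cite{DR} also uses the
linear system $|D_m|$ to map $M$ to $\RP^3$, and that map is our $f$ in other
coordinates.
\item[2)] Viewing points of a $3$-manifold as rational curves of normal degree $2$,
and viewing conics on a quadric as M\"obius transformations, belong to Hitchin's
minitwistor theory \cite{Hit2,JT}. So does the passage from a curve in $X$ to a
foliation of $M$; see \cite{CP}.
\item[3)] The recognition of the quadric in Proposition~\ref{prop:quadric} is a
classical argument (compare \cite{Fuj}), which we give in full. Deducing that a cup
product vanishes from the supports of its factors is the usual Lusternik--Schnirelmann
argument.
\end{itemize}
No result of \cite{DR} is used without proof.
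\end{rmk}

\subsection{Organisation of the paper}

Section~\ref{sec:families} contains the definitions and the variation formula.
Section~\ref{sec:examples} shows that the three conditions of Theorem~\ref{main3} are
needed, and is not used afterwards. Theorems \ref{main1} and \ref{main2} are proved in
Section~\ref{sec:geometry}, and Theorem~\ref{main3} in Section~\ref{sec:flowlike}.

\section{Families of knots}\label{sec:families}

\subsection{Families and holomorphic families}

Fix a metric $g$ in the conformal class. Let $\SM$ be the unit tangent bundle and
$S_m$ its fibre over $m$. We give $S_m$ the standard complex structure, which acts on
$T_\xi S_m=\xi^\perp$ by $u\mapsto\xi\times u$.

Let $\pi\colon X_\bullet\to X$ be a smooth oriented circle bundle, and let
$\ev\colon X_\bullet\to M$ be a smooth map that embeds every fibre. The fibre over $x$
becomes an oriented knot $\gamma_x$, with unit tangent field $\dot\gamma_x$. For
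$v\in T_xX$, lift $v$ to a vector field along the fibre, apply $d\ev$, and take the
component orthogonal to $\gamma_x$. The resulting normal field $\delta(v)$ does not
depend on the lift. We write $\delta(v)'$ for its covariant derivative with respect to
arc length.

\begin{df}[\cite{DR}]\label{df:family}
The quadruple $\mathcal X=(X_\bullet,X,\pi,\ev)$ is a \emph{family of knots} if the
oriented knots $\gamma_x$ are pairwise distinct and $\delta$ is injective on every
$T_xX$. It is \emph{compact} if $X$ is compact. It is \emph{holomorphic} for a complex
structure $I_X$ on $X$ if
\begin{equation}\label{eq:hol}
\delta(I_Xv)=\dot\gamma_x\times\delta(v)\qquad\text{for all }v\in T_xX.
\end{equation}
\end{df}

\subsection{The velocity map}

The \emph{velocity map} $\vel\colon X_\bullet\to\SM$ sends a point of a knot to the
unit tangent vector at that point. A family is flow-like precisely when $\vel$ is
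bijective.

\begin{lemma}\label{lem:var}
Let $z\in X_\bullet$, $x=\pi(z)$ and $\vel(z)=(m,\xi)$. Define
$\delta_z\colon T_xX\to\xi^\perp$ by $\delta_z(v)=\delta(v)(z)$.
\begin{itemize}
\item[(i)] The map $d\ev_z$ is surjective if and only if $\delta_z$ is, and $d\pi$
maps $\ker d\ev_z$ isomorphically onto $\ker\delta_z$.
\item[(ii)] If $w\in\ker d\ev_z$ and $v=d\pi(w)$, then
$d\vel(w)=\delta(v)'(z)\in T_\xi S_m$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The map $d\ev_z$ takes $\ker d\pi$ isomorphically onto $\R\xi$, and $\delta_z$ is
the induced map of quotients.

(ii) Take a path $z(\eps)$ with initial velocity $w$. Parametrise the knots
$\gamma_{\pi(z(\eps))}$ smoothly by maps $s\mapsto\Gamma(\eps,s)$, so that
$\Gamma(\eps,0)=\ev(z(\eps))$ and $\Gamma(0,\cdot)$ has unit speed. At $\eps=0$ we
have $\partial_\eps\Gamma=\delta(v)+\varphi\,\dot\gamma_x$ for some function
$\varphi$. This field vanishes at $s=0$, so $\varphi(0)=0$ and $\delta(v)'(z)\perp\xi$.
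At $(0,0)$ we get
\[
\nabla_\eps\partial_s\Gamma=\nabla_s\partial_\eps\Gamma=\delta(v)'(z)+\varphi'(0)\,\xi .
\]
Normalising $\partial_s\Gamma$ to unit length removes the component along $\xi$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Families of circles in $S^3$}

The following description of the space of circles is classical; see
\cite{Baird,Hel} and \cite[Section 3.1]{DR}. On $\CC^5$ put
$\langle c,d\rangle=-c_0d_0+c_1d_1+\dots+c_4d_4$, and let
\[
U=\{[c]\in\CP^4\mid\langle c,c\rangle=0,\ \langle c,\bar c\rangle>0\}.
\]
For $y\in S^3\subset\R^4$ set $F_c(y)=\langle c,(1,y)\rangle$. If $[c]\in U$, the real
and imaginary parts of $c$ span a positive plane, so $\gamma_c=\{F_c=0\}$ is a circle.
The vectors $(1,y)$ with $y\in\gamma_c$ span the orthogonal complement of this plane.
Hence only $[c]$ and $[\bar c]$ define this circle.

Along $\gamma_c$ the gradient of $F_c$ on $S^3$ is $(c_1,\dots,c_4)-c_0y$, which is a
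nonzero isotropic vector. Thus $dF_c$ maps each normal plane conformally onto $\CC$.
Orient $\gamma_c$ so that this map is complex linear. Then $\gamma_{\bar c}$ is the
reverse of $\gamma_c$.

For $v\in T_{[c]}U=c^\perp/\CC c$, differentiating the equation $F_c=0$ gives
$dF_c(\delta(v))=-F_v$ on $\gamma_c$. So $\delta$ is complex linear. If $\delta(v)=0$,
then $v\in(\CC c+\CC\bar c)\cap c^\perp=\CC c$, so $\delta$ is injective. Every complex
submanifold of $U$ is therefore the base of a holomorphic family. The surface
$X_0=U\cap\{c_0=0\}$ gives the great circles, and its velocity map is a diffeomorphism.

\subsection{Necessity of the three conditions}

Under a small smooth deformation of the family $X_0$, the velocity map remains a
diffeomorphism. This implies the two conditions on a family in
Definition~\ref{df:family} (for the injectivity of $\delta$, use
Lemma~\ref{lem:var}). Small deformations are thus flow-like families. Examples
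\ref{ex1} and \ref{ex3} are explicit cases of constructions in \cite[Section 3.1]{DR}.

\begin{ex}[without (i)]\label{ex1}
Let $X\subset\CP^4$ be given by $c_0^2=\sum_{k=1}^4c_k^2=\frac15\sum_{k=1}^4kc_k^2$.
It lies in $U$, because $|c_0|^2\le\frac45\sum_{k=1}^4|c_k|^2$, and it is invariant
under conjugation. It is a smooth intersection of two diagonal quadrics, since the
numbers $1,\frac15,\dots,\frac45$ are distinct. So it is the base of a compact real
holomorphic family. By adjunction $K_X^2=4$, whereas $K^2=8$ on $\CP^1\times\CP^1$.
\end{ex}

\begin{ex}[without (ii)]\label{ex2}
Take great circles $\gamma_0,\gamma_1$ in $\{y_4=0\}$ with
$\gamma_0\cap\gamma_1=\{m,-m\}$. Let $\Phi_t$ be the flow of $\psi\nabla y_4$, where
$\psi\ge0$ is smooth, $\psi(m)=1$ and $\psi(-m)=0$. Choose a smooth function $\chi$ on
$X_0$, invariant under reversal, with $\chi(\gamma_0)=1$ and $\chi(\gamma_1)=0$. For
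small $\eps>0$ the knots $\Phi_{\eps\chi(\gamma)}(\gamma)$, $\gamma\in X_0$, form a
real flow-like family. Its members $\Phi_\eps(\gamma_0)$ and $\gamma_1$ have exactly
one common point, which cannot happen for geodesics of a round $S^3$.
\end{ex}

\begin{ex}[without (iii)]\label{ex3}
For small real $\eps\neq0$, the surface $U\cap\{c_0=\sqrt{-1}\,\eps c_1\}$ is a small
deformation of $X_0$. It gives a compact flow-like holomorphic family. This family is
not invariant under reversal, so it is not the family of geodesics of any metric.
\end{ex}

\section{Geometry of holomorphic families of knots}\label{sec:geometry}

In this section $\mathcal X$ is a holomorphic family.

\subsection{The K\"ahler form}

The \emph{Radon transform} $R=\pi_*\ev^*$ is pullback followed by integration over the
fibres of $\pi$. It takes closed forms to closed forms, exact forms to exact forms,
and integral classes to integral classes (see \cite{BT} for fibre integration). For a
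$3$-form $\eta$ it reads
\begin{equation}\label{eq:radon}
(R\eta)_x(v,w)=\int_{\gamma_x}\eta\bigl(\dot\gamma_x,\delta(v),\delta(w)\bigr)\,ds .
\end{equation}
Let $\nu$ be the volume form of $g$ and put $\omega=R\nu$. If $M$ is compact, we scale
$g$ to have volume $1$.

\begin{thrm}\label{thm:kaehler}
The form $\omega$ is K\"ahler. If $X$ and $M$ are compact, then $X$ is projective.
\end{thrm}

\begin{proof}
The form $\omega$ is closed. By \eqref{eq:hol} and \eqref{eq:radon},
\[
\omega(v,I_Xw)=\int_{\gamma_x}g\bigl(\delta(v),\delta(w)\bigr)\,ds .
\]
This expression is symmetric and $I_X$-invariant, and it is positive definite because
$\delta$ is injective. If $M$ is compact, then $[\nu]$ is integral, and hence so is
$[\omega]$. By Kodaira's embedding theorem \cite[Section 1.4]{GH}, a compact complex
manifold with an integral K\"ahler class is projective.
\end{proof}

\subsection{The dimension bound}

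\begin{lemma}\label{lem:balls}
If $X$ is compact, there are open balls $B_1,B_2,B_3\subset M$ such that no knot of
the family meets all three.
\end{lemma}

\begin{proof}
Work in a chart $\R^3\subset M$ with standard basis $e_1,e_2,e_3$. Suppose that for
every $n$ some knot $\gamma_{x_n}$ passes through $e_1/n$, $e_2/n$ and $e_3/n$. After
passing to a subsequence, $x_n\to x$, and in a local trivialisation of $\pi$ the three
parameter values converge. Their limits coincide, because $\gamma_x$ passes through
the origin only once. The difference quotients of $\gamma_{x_n}$ between these values
therefore converge to the nonzero velocity of $\gamma_x$ at the origin. This velocity
is then parallel to both $e_1-e_2$ and $e_1-e_3$, which is absurd.

So some triple of points lies on no knot of the family. The triples that do lie on a
knot form a closed subset of $M^3$, namely the image of the compact space
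$X_\bullet\times_XX_\bullet\times_XX_\bullet$. Take $B_1\times B_2\times B_3$ in its
complement.
\end{proof}

\begin{thrm}\label{thm:dim}
If $X$ is compact, then $\dim_\CC X\le2$.
\end{thrm}

\begin{proof}
Choose $3$-forms $\nu_i$ that are supported in $B_i$ and cohomologous to $\nu$. If $M$
is compact, any bump form of integral $1$ will do. Otherwise $H^3(M,\R)=0$ and we take
$\nu_i=0$. Each $R\nu_i$ is cohomologous to $\omega$, and by \eqref{eq:radon} it
vanishes at $x$ unless $\gamma_x$ meets $B_i$. Hence
\[
R\nu_1\wedge R\nu_2\wedge R\nu_3=0,
\]
and $[\omega]^3=0$. On a compact K\"ahler manifold of dimension $n$ we have
$[\omega]^n\neq0$. Thus $n\le2$.
\end{proof}

\subsection{Pinned loci}

The \emph{pinned locus} of $m\in M$ is the set $D_m=\pi(\ev^{-1}(m))$ of knots through
$m$. A knot passes through $m$ at most once, so $\pi\colon\ev^{-1}(m)\to D_m$ is a
bijection. Hence $\vel$ induces a map $\tau_m\colon D_m\to S_m$.

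\begin{lemma}\label{lem:pinned}
Let $X$ be compact and let $m$ be a regular value of $\ev$. Then $D_m$ is a smooth
complex hypersurface, $\tau_m$ is holomorphic, and the normal bundle of $D_m$ is
isomorphic to $\tau_m^*TS_m$ as a complex line bundle. If $z\in\ev^{-1}(m)$ and
$v\in T_{\pi(z)}D_m$, then
\begin{equation}\label{eq:pinned}
\delta(v)(z)=0,\qquad \delta(v)'(z)=d\tau_m(v).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:var}, $\pi$ embeds the compact manifold $\ev^{-1}(m)$ into $X$, the
tangent spaces of the image are the kernels $\ker\delta_z$, and \eqref{eq:pinned}
holds. Let $\vel(z)=(m,\xi)$. The map $\delta_z\colon T_{\pi(z)}X\to\xi^\perp=T_\xi S_m$
is surjective, and it is complex linear by \eqref{eq:hol}. So $D_m$ is a complex
hypersurface, and the maps $\delta_z$ identify its normal bundle with $\tau_m^*TS_m$.
Differentiating \eqref{eq:hol} at a zero of $\delta(v)$ gives
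$\delta(I_Xv)'(z)=\xi\times\delta(v)'(z)$. By \eqref{eq:pinned}, $\tau_m$ is
holomorphic.
\end{proof}

\section{Flow-like and real flow-like families}\label{sec:flowlike}

From now on $\mathcal X$ is a compact flow-like holomorphic family and
$\dim_\CC X=2$. The velocity map is a continuous bijection defined on a compact space,
so it is a homeomorphism. In particular $M$ is compact and $X$ is connected. Put
\[
j_m=\tau_m^{-1}\colon S_m\to D_m\subset X,\qquad j_m(\xi)=\pi\bigl(\vel^{-1}(m,\xi)\bigr).
\]
This map is jointly continuous in $(m,\xi)$.

\subsection{Pinned curves}

A smooth bijection can have critical points. We first show that $\vel$ has none.

\begin{lemma}\label{lem:regular}
The map $\ev$ is a submersion and $\vel$ is a diffeomorphism. For every $m$ the map
$j_m$ is a biholomorphism onto the smooth curve $D_m$, and $D_m^2=2$.
\end{lemma}

\begin{proof}
Let $m$ be a regular value of $\ev$. By Lemma~\ref{lem:pinned}, $\tau_m$ is a
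holomorphic bijection of Riemann surfaces, so $j_m$ is holomorphic. Moreover, for
$z=\vel^{-1}(m,\xi)$ and $u\in\xi^\perp$,
\begin{equation}\label{eq:jet}
\delta\bigl(dj_m(u)\bigr)(z)=0,\qquad\delta\bigl(dj_m(u)\bigr)'(z)=u .
\end{equation}
Regular values are dense by Sard's theorem. Identify nearby spheres $S_m$ by means of
an oriented orthonormal frame. Uniform limits of holomorphic maps are holomorphic, and
their derivatives converge. Hence $j_m$ is holomorphic for every $m$, its differential
depends continuously on $m$, and \eqref{eq:jet} holds everywhere.

Now take any $z\in X_\bullet$ and put $x=\pi(z)$. Parametrise $\gamma_x$ by arc length
$s$, with $z$ at $s=0$. Choose a continuous unit normal field $u_s$ and set
$v_s=dj_{\gamma_x(s)}(u_s)\in T_xX$. Then $v_s$ is continuous in $s$, and
$\delta(v_s)(s)=0$ by \eqref{eq:jet}. Suppose that $\delta_z=0$. Then
$|\delta(v)(s)|\le C|s|\,|v|$ for all $v\in T_xX$, and so
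\[
|\delta(v_0)(s)|=|\delta(v_0-v_s)(s)|\le C|s|\,|v_0-v_s|=o(s).
\]
This contradicts $\delta(v_0)'(0)=u_0\ne0$. Thus $\delta_z$ is a nonzero complex linear
map to a line, and $d\ev_z$ is surjective by Lemma~\ref{lem:var}.

Lemma~\ref{lem:pinned} now applies to every $m$. It shows that $j_m$ is a
biholomorphism onto $D_m$ and that $D_m^2=\deg TS_m=2$. Finally,
$\ker d\vel\subset\ker d\ev$, and on $\ker d\ev$ the map $d\vel=d\tau_m\circ d\pi$ is
injective. So the bijection $\vel$ of $5$-manifolds is a diffeomorphism.
\end{proof}

\subsection{The quadric}

\begin{prop}\label{prop:quadric}
The surface $X$ is biholomorphic to $\CP^1\times\CP^1$.
\end{prop}

\begin{proof}
The surface $X$ is projective by Theorem~\ref{thm:kaehler}. Let $D$ be one of the
curves $D_m$, which are all homologous. For a closed $2$-form $\beta$ on $X$, Fubini's
theorem for the fibrations $\pi$ and $\ev$ gives
\[
\int_X\omega\wedge\beta=\pm\int_{X_\bullet}\ev^*\nu\wedge\pi^*\beta=\pm\int_D\beta ,
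\]
with signs independent of $\beta$. Taking $\beta=\omega$ shows that the last sign is
$+$. Thus $D$ is Poincar\'e dual to $[\omega]$.

A holomorphic $1$-form $\alpha$ on $X$ is closed and restricts to zero on
$D\simeq\CP^1$. Then
$\int_X\omega\wedge\alpha\wedge\bar\alpha=\int_D\alpha\wedge\bar\alpha=0$, which forces
$\alpha=0$. By Hodge symmetry $H^1(X,\OO_X)=0$. The exact sequence
\[
0\to\OO_X\to\OO_X(D)\to\OO_{\CP^1}(2)\to0
\]
now shows that $h^0(\OO_X(D))=4$ and that $|D|$ has no base points. The resulting
morphism $\phi\colon X\to\CP^3$ is finite, since $D\cdot C=\int_C\omega>0$ for every
curve $C$. Its image $Y$ is an irreducible surface contained in no plane, and
$\deg\phi\cdot\deg Y=D^2=2$. So $Y$ is a quadric and $\phi$ is birational onto $Y$.

An irreducible quadric surface is normal, and a finite birational morphism onto a
normal variety is an isomorphism. Hence $X\simeq Y$ is a smooth quadric.
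\end{proof}

Write $j_m=(a_m,b_m)$ with $a_m,b_m\colon S_m\to\CP^1$. Since
$2\deg a_m\deg b_m=D_m^2=2$, both maps are biholomorphisms. They depend smoothly on
$m$ by Lemma~\ref{lem:regular}. We obtain a smooth map
\[
f\colon M\to\PSL_2(\CC),\qquad f(m)=b_m\circ a_m^{-1},
\]
and $D_m$ is the graph of $f(m)$. In other words, for $(p,q)\in X$,
\begin{equation}\label{eq:knot}
\gamma_{(p,q)}=\{m\in M\mid f(m)p=q\},
\end{equation}
and the velocity of this knot at $m$ is $a_m^{-1}(p)$.

\subsection{The classification}

For $p\in\CP^1$ define $h_p\colon M\to\CP^1$ by $h_p(m)=f(m)p$. The map
\[
\ev\colon\pi^{-1}(\{p\}\times\CP^1)\to M
\]
has the smooth inverse $m\mapsto\vel^{-1}(m,a_m^{-1}(p))$, and it identifies $\pi$ with
$h_p$. So $h_p$ is an oriented circle bundle, and
\begin{equation}\label{eq:kernel}
\ker(dh_p)_m=\R\cdot a_m^{-1}(p).
\end{equation}

\begin{thrm}\label{thm:flowlike}
The base of a compact flow-like holomorphic family is $\CP^1\times\CP^1$, and $M$ is
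diffeomorphic to $S^3$ or $\RP^3$.
\end{thrm}

\begin{proof}
The first claim is Proposition~\ref{prop:quadric}. For the second, let $k$ be the
Euler number of $h_p$. By the Gysin sequence, the kernel of $h_p^*$ on
$H^2(\CP^1,\Z)=\Z$ is $k\Z$. Pick a nonzero vector $e\in T_p\CP^1$. Applying the
M\"obius transformation $f(m)$ to $e$ gives a nowhere vanishing section of
$h_p^*T\CP^1$. Hence $c_1(T\CP^1)=2$ lies in $k\Z$, and $|k|$ is $1$ or $2$. The
corresponding circle bundles over $S^2$ have total spaces $S^3$ and $\RP^3$.
\end{proof}

\begin{thrm}\label{thm:real}
If the family is also real, then $[g]$ contains a round metric whose oriented
geodesics are exactly the knots of the family.
\end{thrm}

\begin{proof}
Let $\sigma\colon X\to X$ reverse the orientation of knots, so that
$\sigma(j_m(\xi))=j_m(-\xi)$. This involution has no fixed points. It is smooth because
$\pi\circ\vel^{-1}$ is a surjective submersion. It is antiholomorphic by
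\eqref{eq:hol}, because reversal preserves the normal fields $\delta(v)$ and changes
the sign of $\dot\gamma_x$.

The map $\sigma$ either preserves or exchanges the two rulings of $X$. An involution
that exchanges them has the form $(p,q)\mapsto(\rho^{-1}(q),\rho(p))$, and it fixes the
points $(p,\rho(p))$. Therefore $\sigma=\sigma_1\times\sigma_2$, with
\[
\sigma_1(a_m(\xi))=a_m(-\xi),\qquad\sigma_2(b_m(\xi))=b_m(-\xi).
\]
Fix $m_0\in M$, and use $a_{m_0}$ and $b_{m_0}$ to identify both factors of $X$ with
$S_{m_0}=S^2\subset\R^3$. Then $\sigma_1$ and $\sigma_2$ become the antipodal map. A
M\"obius transformation that commutes with the antipodal map is a rotation. So $a_m$
and $b_m$ extend to orientation-preserving linear isometries $T_mM\to\R^3$, and $f$
takes values in $\SO(3)$.

Let $\Omega=f^{-1}df\colon T_mM\to\mathfrak{so}(3)=\R^3$ be the angular velocity of $f$
at $m$, so that
\[
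dh_p(u)=f(m)\bigl(\Omega(u)\times p\bigr).
\]
Let $u$ be a unit vector. By \eqref{eq:kernel}, $\Omega(u)\times p=0$ if and only if
$p=\pm a_m(u)$. Thus $\Omega(u)$ is a nonzero multiple of $a_m(u)$. Every nonzero
vector is then an eigenvector of $a_m^{-1}\Omega$, and so $\Omega=\lambda(m)\,a_m$ with
$\lambda(m)\neq0$.

It follows that $f$ is a local diffeomorphism, and that it pulls the bi-invariant round
metric of $\SO(3)=\RP^3$ back to $\lambda^2g\in[g]$. As $M$ is compact, $f$ is a
covering. Hence $(M,\lambda^2g)$ is a round $S^3$ or $\RP^3$.

The set $\{A\in\SO(3)\mid Ap=q\}$ is a coset of the group of rotations about $p$, so it
is a geodesic. By \eqref{eq:knot}, every knot of the family is therefore a geodesic of
$\lambda^2g$. Since the family is flow-like, each oriented geodesic occurs exactly once.
\end{proof}

Together with Examples \ref{ex1}--\ref{ex3}, this proves Theorem~\ref{main3}.

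\end{document}
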